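\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,algorithm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\cC}{\mathcal C}
\newcommand{\cV}{\mathcal V}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\tr}{^{\intercal}}
\DeclareMathOperator{\iso}{iso}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Bayesian Quantile Regression without Crossing:\\ Optimal Actions and the Exact Price of Validity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Linear quantiles describe a conditional distribution only if they do not cross. Feldman and Kowal (2023) showed that, under any Bayesian regression model, the linear summary with the smallest posterior expected Wasserstein loss is a least squares fit, provided that the non-crossing requirement is dropped. We keep the requirement. For any model, the optimal valid summary is a least squares fit to isotonic regressions of shifted posterior mean quantiles. It can be computed at a rate that does not depend on the number of quantiles, and for location-scale models it reduces to one quadratic program. Our main result is that validity increases the loss by at most a factor that depends on the design alone. For designs in general position we find this factor exactly: it is the reciprocal of the smallest Rayleigh quotient of the hat matrix over contrasts between two faces of the convex hull of the covariates. It lies between $1/\lambda$ and $2/\lambda$, where $\lambda$ is the smallest nonzero eigenvalue of the hat matrix on a single face, and both bounds are sharp. The results give non-crossing posterior uncertainty quantification and an exact subset search.
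\end{abstract}

\noindent{\it Decision analysis, error bounds, isotonic regression, subset selection, Wasserstein distance}

\section{Introduction}
Linear quantile regression (Koenker and Bassett, 1978) represents the $\tau$th conditional quantile of a response $Y$, given $p$ predictors $x$, as
\begin{equation}\label{lin}
Q_\tau(Y\mid x)=x\tr\delta(\tau).
\end{equation}
The coefficients can be read one $\tau$ at a time. However, they define a distribution for $Y\mid x$ only when \eqref{lin} is nondecreasing in $\tau$. Otherwise prediction intervals can be reversed, and there is no distribution to report or to simulate from.

Feldman and Kowal (2023), henceforth FK, extract $\delta(\tau)$ from an arbitrary Bayesian regression model by decision analysis. Their main result (Lemmas 2.1 and 2.2) is that the posterior expected squared Wasserstein loss is minimized by regressing the posterior mean quantiles on the covariates, separately for each $\tau$. This holds only after the restriction to valid distributions has been removed. FK find that crossing is rare in their simulations, but there is no guarantee. We therefore aim to
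\begin{enumerate}
\item Characterize and compute the optimal linear action with the restriction in place, under any Bayesian model.
\end{enumerate}
A restricted minimum is at least as large as an unrestricted one. Whether the least squares fit says anything about the restricted problem depends on how much larger it can be, so our central goal is to
\begin{enumerate}
\item[2.] Determine the largest factor by which validity can increase the loss.
\end{enumerate}
Finally, much of the value of the least squares action lies in the tools that come with it. We also
\begin{enumerate}
\item[3.] Extend posterior uncertainty quantification and subset search to valid actions.
\end{enumerate}
We first review the two bodies of work that bear on these goals.

\subsection{Post-Processing of Separate Quantile Fits}
Crossing can be repaired at each covariate value by rearrangement (Chernozhukov et al., 2010) or by isotonic projection, as in Fr\'echet regression (Petersen and M\"uller, 2019; Petersen et al., 2021). The repaired quantiles are generally not linear in $x$. Van Dijcke and W\"uthrich (2026) recover coefficients by following the isotonic projection with a second least squares fit, and prove that this reduces estimation error. Their projected curves are valid and their refitted planes are linear, but the refitted planes can cross again (see Section~\ref{price}). None of these methods minimizes the loss over summaries that are both linear and valid.

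\subsection{Constrained Fits and Error Bounds}
Non-crossing over a convex set of covariates has been imposed on the check loss (Bondell et al., 2010) and built into priors (Yang and Tokdar, 2017). For Wasserstein loss on a fixed grid of quantiles, the constrained problem is a quadratic program. It is a form of multivariate isotonic regression (Sasabuchi et al., 1983) and can be solved by the algorithm of Dykstra (1983). The lemma of Hoffman (1952) then bounds the constrained loss by a multiple of the unconstrained loss. That multiple comes from a linear system that grows with the grid, and general formulas for it (Pe\~na et al., 2021) do not say whether it stays bounded. Over the continuum of quantiles the constraint cone is not polyhedral and has empty interior. The usual sufficient conditions for error bounds and Lagrange multipliers (Bauschke and Borwein, 1996; Deutsch et al., 1997) then fail.

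Our analysis draws on three earlier ideas. Walkup and Wets (1969) showed that a projection of a polyhedron has a piecewise linear right inverse. We need a right inverse with the smallest Lipschitz constant, and obtain it by adapting the minimax proof of Kirszbraun's theorem (Minty, 1970), with an added step that keeps the extension nonnegative. The constant that emerges is a relative of the facial distances of a polytope (Pe\~na and Rodr\'iguez, 2019), and especially of the distance between disjoint faces used by Wirth et al.\ (2024).

\subsection{Overview of the Proposed Approach}
We keep the model and the loss of FK and change only the set of actions. Algorithm~\ref{alg} lists the steps.

\begin{algorithm}[h]
\caption{Decision analysis for non-crossing linear quantiles}\label{alg}
\begin{enumerate}
\item Fit a Bayesian regression model and compute the posterior mean quantiles $q$.
\item For a subset $S$ of covariates, regress $q$ on $X_S$. If the fit does not cross, it is optimal. Otherwise use Corollary~\ref{ls} (location-scale models) or iteration \eqref{iter} (any model).
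\item Repeat Step 2 with posterior draws in place of $q$ to quantify uncertainty.
\item Search over $S$ by branch-and-bound, pruning with the least squares loss.
\end{enumerate}
\end{algorithm}

The optimal action and an upper bound on the price of validity are obtained for every design with an intercept. The price is found exactly for designs in general position, and more generally for the simplicial designs defined below. For other designs, which include most designs with categorical covariates, we give upper and lower bounds but no exact formula.

Section~\ref{main} develops the decision analysis and states the main results. Section~\ref{comp} treats computation and subset search, and Section~\ref{concl} concludes. Proofs are in the supplement.

\section{Bayesian Decision Analysis for Non-Crossing Quantiles}\label{main}
Fix a subset $S\subseteq\{1,\dots,p\}$ that contains the intercept, with $k=|S|\ge2$. Let $X=X_S$ be the $n\times k$ design matrix, of full column rank, with rows $x_1,\dots,x_n$. Write $V$ for its column space, $H=X(X\tr X)^{-1}X\tr$ for the hat matrix, and $H^\perp=\mathrm{Id}-H$. The Euclidean norm is $|\cdot|$, and inequalities between vectors hold coordinatewise.

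We work in $L^2((0,1);\R^n)$, with norm $\|\cdot\|$ and inner product $\langle\cdot,\cdot\rangle$. Let $\cV$ and $\cV^\perp$ be the functions with values in $V$ and $V^\perp$, and let $\cC$ be the closed convex cone of functions with nondecreasing coordinates. The projection onto $\cC$, written $\iso$, applies isotonic regression to each coordinate.

A Bayesian model with parameter $\theta$ determines $Q(\theta)\in\cC$, whose $i$th coordinate is the conditional quantile function of the $i$th response. We assume only that $E_{\theta\mid y}\|Q(\theta)\|^2<\infty$, and put $q=E_{\theta\mid y}Q(\theta)\in\cC$. An action is a coefficient function $\delta:(0,1)\to\R^k$, and its posterior expected loss is
\begin{equation}\label{loss}
E_{\theta\mid y}\|Q(\theta)-X\delta\|^2=E_{\theta\mid y}\|Q(\theta)-q\|^2+\|q-X\delta\|^2 .
\end{equation}
The action is \emph{valid} if $X\delta\in\cC$. Equivalently, its quantiles do not cross anywhere on the \emph{design polytope} $\cP=\operatorname{conv}\{x_1,\dots,x_n\}$. For a valid action, $\|Q(\theta)-X\delta\|^2$ is a sum of $n$ squared 2-Wasserstein distances. Adding $\eta\tau$ to the intercept, with $\eta>0$, gives every fitted distribution a density. So the infimum of \eqref{loss} under FK's density restriction equals its infimum over valid actions.

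FK use a grid $\tau_1<\dots<\tau_\ell$. This is the special case in which $q$ is constant on each of $\ell$ equal cells of $(0,1)$, and everything below applies to it with the same constants.

FK's unrestricted minimizer is $\hat\delta_S=(X\tr X)^{-1}X\tr q$. The part of \eqref{loss} that depends on the action has minimum
\[
R_S=\|H^\perp q\|^2\quad\text{over all actions},\qquad
\tilde R_S=\dist^2(q,\cC\cap\cV)\quad\text{over valid actions}.
\]

\subsection{The Geometry of the Design}
For a nonempty proper face $F$ of $\cP$, let $I(F)=\{i:x_i\in F\}$. Let $\lambda_\partial$ be the smallest nonzero eigenvalue among all the principal submatrices of $H$ indexed by these sets.

Call $i$ and $j$ \emph{replicates} if $x_i=x_j$, and let $U\supseteq V$ be the space of vectors in $\R^n$ that are constant on replicates. Let $\cT$ be a triangulation of the boundary of $\cP$ whose vertices are design points; one always exists. For a simplex $T\in\cT$, let $I_T=\{i:x_i\text{ is a vertex of }T\}$. Define
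\[
\Sigma=\{a\in U:\ a\ge0,\ a\text{ is supported on }I_T\text{ for some }T\in\cT\}
\]
and
\begin{align}
\varphi_\cT&=\min\{d\tr Hd/d\tr d:\ 0\ne d=a-a',\ a,a'\in\Sigma\},\label{phi}\\
\lambda_\cT&=\min\{d\tr Hd/d\tr d:\ 0\ne d\in U,\ d\text{ is supported on some }I_T\}.\label{lam}
\end{align}
Thus $\varphi_\cT$ involves two boundary simplices at a time, and $\lambda_\cT$ only one. The latter is the smallest nonzero eigenvalue among the submatrices of $H$ indexed by the sets $I_T$. Both numbers lie in $(0,1]$.

The design is \emph{simplicial} if the distinct design points on each proper face of $\cP$ are affinely independent. This holds for every design with one covariate, and with probability one when the covariates are drawn independently from a joint density. In this case the only triangulation consists of the proper faces themselves, and we write $\varphi=\varphi_\cT$ and $\lambda=\lambda_\cT=\lambda_\partial$.

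\subsection{Point Estimation for Valid Linear Quantiles}
Our first result removes the relaxation from FK's Lemma 2.2.

\begin{theorem}\label{action}
The loss \eqref{loss} has a unique minimizer $\tilde\delta_S$ among valid actions, up to null sets. Its fit $X\tilde\delta_S$ is the projection of $X\hat\delta_S$ onto $\cC\cap\cV$. For every triangulation $\cT$ there is $w\in\cV^\perp$ with $\|w\|^2\le\tilde R_S/\varphi_\cT$ such that
\begin{equation}\label{rep}
\iso(q+w)\in\cV,\qquad \tilde\delta_S=(X\tr X)^{-1}X\tr\iso(q+w).
\end{equation}
Conversely, any $w\in\cV^\perp$ with $\iso(q+w)\in\cV$ gives $\tilde\delta_S$ through \eqref{rep}.
\end{theorem}

The valid action is still a least squares fit. Its pseudo-response is obtained by shifting $q$ in a direction that least squares ignores, and then making each curve monotone. If $\hat\delta_S$ does not cross, then $\tilde\delta_S=\hat\delta_S$. The substance of the theorem is that $w$ exists, with a norm bound that is free of the grid.

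For location-scale models, which include the working model in FK's application, the solution is explicit. Separating means from centered quantile functions in this way is in the spirit of Irpino and Verde (2012).

\begin{corollary}\label{ls}
Suppose $q(\tau)=\hat f+\hat s\,z(\tau)$, where $\hat f,\hat s\in\R^n$ are the posterior mean locations and scales and $z$ is a fixed nonconstant quantile function with $\int_0^1z=0$. Then
\[
\tilde\delta_S(\tau)=(X\tr X)^{-1}X\tr\hat f+\tilde\gamma\,z(\tau),\qquad
\tilde\gamma=\operatorname*{arg\,min}_{\gamma:\,X\gamma\ge0}|\hat s-X\gamma|^2 .
\]
The least squares action is valid if and only if $H\hat s\ge0$.
\end{corollary}

One quadratic program in $k$ variables therefore serves all quantiles. On a grid, $z$ should first be centered over the grid.

\subsection{The Price of Validity}\label{price}
Define the \emph{price of validity} $\kappa(X)$ as the smallest $\kappa\ge1$ such that
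\[
\tilde R_S\le\kappa R_S\qquad\text{for all }q\in\cC .
\]
This is a worst case over all Bayesian models and all grids. The following is our main result.

\begin{theorem}\label{thm}
For every design and every triangulation $\cT$,
\begin{equation}\label{chain}
\frac1{\lambda_\partial}\le\kappa(X)\le\frac1{\varphi_\cT}\le\frac2{\lambda_\cT}<\infty .
\end{equation}
For every simplicial design,
\[
\kappa(X)=\frac1\varphi,\qquad\text{and hence}\qquad\frac1\lambda\le\kappa(X)\le\frac2\lambda .
\]
\end{theorem}

So a model that is close to linear is close to a valid linear model, however many quantiles are considered. The lower bounds are approached on finite grids by functions $q$ that agree on replicates. By continuity they are also approached by quantile functions of smooth positive densities, and these are posterior means under degenerate priors. The constants therefore cannot be improved for Bayesian models in general.

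It is natural to ask whether the simpler formula $\kappa(X)=1/\lambda_\partial$ always holds. It holds when $\cP$ is a simplex with no other design points on its boundary, but it is false in general.

\begin{proposition}\label{sharp}
\begin{enumerate}
\item[(a)] If the design is simplicial and $\cP$ is a simplex, then $\kappa(X)=1/\lambda$.
\item[(b)] Over simplicial designs with an intercept and two covariates, $\sup\kappa(X)\lambda=2$.
\item[(c)] Over all designs with an intercept and two covariates, $\sup\kappa(X)\lambda_\partial=\infty$.
\end{enumerate}
\end{proposition}

Several standard designs can now be evaluated.

\begin{corollary}\label{designs}
\begin{enumerate}
\item[(a)] $\kappa(X)=1$ if and only if $X$ has exactly $k$ distinct rows.
\item[(b)] With one covariate, $\kappa(X)=1/\min(m_-h_-,m_+h_+)$, where $h_\pm$ are the leverages and $m_\pm$ the multiplicities of the two extreme covariate values. For $n$ equally spaced values, $\kappa(X)=n(n+1)/(4n-2)$.
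\item[(c)] For the main effects of a full $2^m$ factorial design with $m\ge2$ and $n=2^m$, we have $n/2\le\kappa(X)\le2n$.
\end{enumerate}
\end{corollary}

By (a), FK's relaxation is harmless for all models only in a saturated one-way layout. For a small illustration, take covariate values $-1,0,1$ and $q=(1,0,0)\tr z(\tau)$, where $z$ has mean zero and variance one. The least squares fit is $(5,2,-1)\tr z/6$, which crosses. Isotonic projection followed by least squares gives $(29,14,-1)\tr z/36$, which still crosses. The optimal valid fit is $(4,2,0)\tr z/5$. Here $R_S=1/6$ and $\tilde R_S=1/5$, so the price $6/5$ in (b) is attained.

\subsection{Posterior Uncertainty Quantification}
As in FK, uncertainty is propagated by solving the same problem with $Q(\theta)$ in place of $q$. Write $\hat\delta_S(\theta)$ and $\tilde\delta_S(\theta)$ for the unrestricted and valid solutions. Every draw of $\tilde\delta_S(\theta)$ is non-crossing on $\cP$, so the pointwise posterior quantiles of $x\tr\tilde\delta_S(\theta)$ are non-crossing there too.

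\begin{corollary}\label{uq}
For almost every $\theta$ and every valid action $\delta^*$,
\begin{align*}
\|X\{\tilde\delta_S(\theta)-\delta^*\}\|^2&\le\|X\{\hat\delta_S(\theta)-\delta^*\}\|^2-\|X\{\tilde\delta_S(\theta)-\hat\delta_S(\theta)\}\|^2,\\
\|X\{\tilde\delta_S(\theta)-\hat\delta_S(\theta)\}\|^2&\le\{\kappa(X)-1\}\,\|H^\perp Q(\theta)\|^2 .
\end{align*}
The same inequalities hold for $\tilde\delta_S$ and $\hat\delta_S$, with $q$ in place of $Q(\theta)$.
\end{corollary}

The first line is the usual projection inequality: if the true quantiles are linear in the selected covariates, the restriction never moves a draw away from them. The second limits how far a draw can move, using only its least squares residuals.

\section{Computation and Subset Search}\label{comp}
\subsection{Computing the Optimal Action}
The shift $w$ in \eqref{rep} can be found by an accelerated dual gradient method (Beck and Teboulle, 2009, 2014). Starting from $u_1=w_0=0$ and $t_1=1$, set
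\begin{equation}\label{iter}
w_j=u_j-H^\perp\iso(q+u_j),\quad
t_{j+1}=\frac{1+\sqrt{1+4t_j^2}}2,\quad
u_{j+1}=w_j+\frac{t_j-1}{t_{j+1}}(w_j-w_{j-1}).
\end{equation}
On a grid of $\ell$ quantiles, one step costs $O(nk\ell)$ operations. The method is standard. What Theorem~\ref{action} adds is a guarantee that does not deteriorate with $\ell$.

\begin{corollary}\label{rate}
On any grid, $\|H\iso(q+w_j)-X\tilde\delta_S\|^2\le4\tilde R_S/\{\varphi_\cT(j+1)^2\}$ for all $j\ge1$.
\end{corollary}

The iteration does not require knowledge of $\varphi_\cT$. Its iterates are guaranteed to be valid only in the limit.

\subsection{Subset Search}
Consider subsets that contain the intercept. If $S\subseteq S'$, then $\tilde R_S\ge R_S\ge R_{S'}$. The branch-and-bound search of Furnival and Wilson (1974) can therefore discard all subsets of $S'$ as soon as $R_{S'}$ exceeds the valid loss of the incumbent. The search remains exact, and $\tilde R_S$ is needed only for the subsets that survive. Theorem~\ref{thm} also controls the cheaper strategy of searching by least squares alone. If $\hat S$ minimizes $R_S$ over any collection of subsets, then over the same collection
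\[
\tilde R_{\hat S}\le\kappa(X_{\hat S})R_{\hat S}\le\kappa(X_{\hat S})\min_S\tilde R_S .
\]

As in FK's Lemma 2.2, one subset is used here for all quantiles. FK's selection procedure lets the subset change with $\tau$, and then no bound that is free of the grid is possible.

\begin{proposition}\label{vary}
Let $\ell\ge3$ be odd. Suppose that actions may use only the intercept at the middle grid point, and may use $S$ elsewhere. For every design there is $q\in\cC$ for which $\min\|q-X\delta\|^2$ is positive over all such actions and at least $(\ell+1)/2$ times larger over the valid ones.
\end{proposition}

\section{Conclusion}\label{concl}
The restriction to valid distributions can be restored to FK's decision analysis for any Bayesian regression model. The optimal action remains a least squares fit to a pseudo-response, and posterior uncertainty and subset search carry over. The cost in loss is at most a factor that depends only on the boundary of the design. For simplicial designs this factor is exactly $1/\varphi$.

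Two limitations remain. For designs that are not simplicial we have only the bounds \eqref{chain}, and Proposition~\ref{sharp}(c) shows that the lower bound can be far from the truth. In addition, $\kappa(X)$ is a worst case, often of order $n$ or more, and computing it from \eqref{phi} involves the faces of $\cP$, which may be numerous. For a given fitted model the ratio $\tilde R_S/R_S$ can be much smaller, and it is available directly from Section~\ref{comp}.

\appendix
\section*{Supplement}
\section{Proofs}
We use two facts throughout.

\emph{Grids.} Averaging over the cells of a grid is an orthogonal projection that maps each of $\cC$, $\cV$ and $\cV^\perp$ into itself. It therefore also preserves the polar cone $\cC^\circ=\{g:\langle g,f\rangle\le0\text{ for all }f\in\cC\}$. By uniqueness of projections, a step function on the grid projects onto $\cC$, and onto $\cC\cap\cV$, as a step function on the same grid.

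\emph{The design cone.} Let $\cK=H\R^n_+\subset V$. The isomorphism $X\tr:V\to\R^k$ carries $\cK$ onto the cone generated by $x_1,\dots,x_n$. The boundary $\partial\cK$, taken in $V$, corresponds to the cone over the boundary of $\cP$. A point of that cone has unique nonnegative coordinates in the triangulation $\cT$, and each coordinate can be divided equally among replicates. Hence
\begin{equation}\label{bij}
H\text{ maps }\Sigma\text{ bijectively onto }\partial\cK .
\end{equation}
The set $\Sigma-\Sigma$ is a finite union of closed cones, so the minimum in \eqref{phi} is attained, and it is positive by \eqref{bij}. Since $\Sigma-\Sigma=\{d\in U:d_+,d_-\in\Sigma\}$, where $d_\pm$ are the positive and negative parts of $d$, we also have $\varphi_\cT\le\lambda_\cT$. Finally, $H\one=\one$, so $\one\tr Ha=\one\tr a$ for all $a$.

\subsection{The Upper Bound}
\begin{lemma}\label{ext}
Let $K=1/\varphi_\cT$. There is a map $\sigma:\cK\to\R^n_+$ such that $H\sigma(r)=r$ and $|\sigma(r)-\sigma(r')|^2\le K|r-r'|^2$ for all $r,r'\in\cK$.
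\end{lemma}

\begin{proof}
Consider the quadratic form $G(d)=K|Hd|^2-|d|^2$. Call $\mathcal A\subseteq\R^n_+$ \emph{admissible} if $\mathcal A\supseteq\Sigma$ and $G(a-a')\ge0$ for all $a,a'\in\mathcal A$. By \eqref{phi}, $\Sigma$ is admissible, and $H$ is injective on every admissible set. By Zorn's lemma it suffices to prove the following: given an admissible $\mathcal A$ and $r\in\cK$, the fiber $\Phi=\{a\ge0:Ha=r\}$ contains a point $a$ with $G(a-a')\ge0$ for all $a'\in\mathcal A$. A maximal admissible set then meets each fiber exactly once, which defines $\sigma$.

The fiber is nonempty and convex, and it is compact because $\one\tr a=\one\tr r$ on it. On $\Phi$, the function $G(a-a')=K|r-Ha'|^2-|a-a'|^2$ is continuous and concave in $a$. By compactness we need only treat finitely many $a_1,\dots,a_m\in\mathcal A$. By the minimax theorem it is then enough to find, for each probability vector $\omega$, some $a\in\Phi$ with $\sum_j\omega_jG(a-a_j)\ge0$. Put $\bar a=\sum_j\omega_ja_j\ge0$. For every $a\in\R^n$,
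\begin{equation}\label{var}
\sum_j\omega_jG(a-a_j)=G(a-\bar a)+\gamma,\qquad
\gamma=\tfrac12\sum_{j,l}\omega_j\omega_lG(a_j-a_l)\ge0 .
\end{equation}
Let $g=r-H\bar a$. There are two cases.

If $g\notin\cK$, there is a largest $t$ with $H\bar a+tg\in\cK$, and $t\ge1$. This point lies on $\partial\cK$, so it equals $Ha^*$ for some $a^*\in\Sigma\subseteq\mathcal A$. Admissibility and \eqref{var} give $G(a^*-\bar a)\ge-\gamma$. The point $a=\bar a+(a^*-\bar a)/t$ is a convex combination of $\bar a$ and $a^*$ and satisfies $Ha=r$, so $a\in\Phi$. Moreover $G(a-\bar a)+\gamma\ge(1-t^{-2})\gamma\ge0$.

If $g\in\cK$, subtract from $g$ the largest multiple of $\one$ that leaves it in $\cK$. This gives $g=Ha^*+s\one$ with $a^*\in\Sigma$ and $s\ge0$. Then $a=\bar a+a^*+s\one\in\Phi$, and
\[
G(a-\bar a)=G(a^*)+(K-1)(2s\,\one\tr a^*+s^2n)\ge0,
\]
where $G(a^*)\ge0$ because $0\in\Sigma$.
\end{proof}

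\begin{proof}[Proof of Theorem~\ref{action} and of $\kappa(X)\le1/\varphi_\cT$]
By \eqref{loss}, the optimal valid fit is the projection $v$ of $q$ onto the closed convex cone $\cC\cap\cV$. It exists and is unique. For $f\in\cV$ we have
\begin{equation}\label{pyth}
\|q-f\|^2=R_S+\|Hq-f\|^2,
\end{equation}
so $v$ is also the projection of $Hq=X\hat\delta_S$. The residual $e=q-v$ satisfies $\langle e,v\rangle=0$ and $\langle e,f\rangle\le0$ for all $f\in\cC\cap\cV$.

Let $r(t)=\int_0^tHe(\tau)\,d\tau$. Constant functions with values in $V$ belong to $\cC\cap\cV$ with either sign, so $r(1)=0$. If $u\in V\cap\R^n_+$, then $-u1_{(0,t]}\in\cC\cap\cV$, so $u\tr r(t)\ge0$. The dual cone of $\cK$ in $V$ is $V\cap\R^n_+$ and $\cK$ is closed, so $r(t)\in\cK$ for all $t$.

Set $\Lambda=\sigma\circ r$, with $\sigma$ and $K$ from Lemma~\ref{ext}. Then $\Lambda$ is absolutely continuous and nonnegative, and $\Lambda(0)=\Lambda(1)=0$ because the fiber over $0$ is $\{0\}$. Almost everywhere, $H\Lambda'=He$ and $|\Lambda'|^2\le K|He|^2$. Hence $w=\Lambda'-e$ takes values in $V^\perp$, and by the Cauchy--Schwarz inequality
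\[
|w|\le|H^\perp\Lambda'|+|H^\perp e|\le\sqrt{K-1}\,|He|+|H^\perp e|\le\sqrt K\,|e| .
\]
Thus $\|w\|^2\le K\tilde R_S$.

Next, $\Lambda'$ is orthogonal to constants, and $\langle\Lambda',a1_{(t,1)}\rangle=-a\tr\Lambda(t)\le0$ for $a\ge0$. Finite sums of such functions are dense in $\cC$, so $e+w=\Lambda'\in\cC^\circ$. On a grid, averaging $w$ over cells preserves all these properties of $w$. Now $q+w=v+(e+w)$ with $v\in\cC$, $e+w\in\cC^\circ$ and $\langle e+w,v\rangle=0$. Therefore $v=\iso(q+w)$, which is \eqref{rep}. Conversely, for any $w\in\cV^\perp$, the difference $\|q+w-f\|^2-\|q-f\|^2$ is the same for all $f\in\cV$. So if $\iso(q+w)$ lies in $\cV$, it equals $v$.

Finally, for the $w$ constructed above,
\[
\|e\|^2=\langle e,q\rangle\le-\langle w,q\rangle=-\langle w,H^\perp q\rangle\le\sqrt K\,\|e\|\,\|H^\perp q\| ,
\]
so $\tilde R_S\le KR_S$.
\end{proof}

\begin{lemma}\label{two}
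$\varphi_\cT\ge\lambda_\cT/2$.
\end{lemma}

\begin{proof}
Write $\lambda=\lambda_\cT$ in this proof. The closed convex set $D=\{c\in\R^n:Hc\in\cK\}$ satisfies $D+\R^n_+\subseteq D$, and its boundary is $\{c:Hc\in\partial\cK\}$. For $c\in\partial D$, let $a(c)\in\Sigma$ be the point with $Ha(c)=Hc$, and put $W(c)=a(c)-c\in V^\perp$. The finitely many closed sets $D_T=\{c\in\partial D:a(c)\text{ is supported on }I_T\}$ cover $\partial D$.

If $c,c'\in D_T$, then $d=a(c)-a(c')$ satisfies $Hd=H(c-c')$ and, by \eqref{lam}, $|H^\perp d|^2\le(1/\lambda-1)|Hd|^2$. Hence
\[
|W(c)-W(c')|\le\sqrt{1/\lambda-1}\,|H(c-c')|+|H^\perp(c-c')|\le\lambda^{-1/2}|c-c'| .
\]
Any continuous path in $\partial D$ can be cut at finitely many times so that consecutive cut points share a set $D_T$. To see this, repeatedly jump to the last time at which the path shares a set with the current point. Each jump advances, since the sets are closed and finite in number, and no set is used twice. So the change in $W$ along a path in $\partial D$ is at most $\lambda^{-1/2}$ times the length of the path.

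Now take any $c,c'\in\partial D$ and join them by two segments through their coordinatewise minimum. This path has length $|(c-c')_+|+|(c-c')_-|\le\sqrt2\,|c-c'|$. Each of its points is coordinatewise below $c$ or below $c'$, and so is not interior to $D$. Its nearest-point projection onto $D$ is therefore a path in $\partial D$ from $c$ to $c'$ that is no longer. With $K=2/\lambda$, we obtain
\[
|W(c)-W(c')|^2\le K|c-c'|^2\qquad\text{for all }c,c'\in\partial D .
\]
Given $a,a'\in\Sigma$ and $d=a-a'$, apply this with $c'=a'$ and $c=a-(1+s)H^\perp d$, where $s=1/(K-1)$. The result is $(1+s)^2|H^\perp d|^2\le K(|Hd|^2+s^2|H^\perp d|^2)$. This simplifies to $|H^\perp d|^2\le(K-1)|Hd|^2$, that is, $|d|^2\le K|Hd|^2$.
\end{proof}

\subsection{The Lower Bound}
\begin{lemma}\label{low}
Let each of $I$ and $J$ be empty or of the form $I(F)$ for a proper face $F$. Put $\Gamma=\{\xi\in V:\xi_I\ge0,\ \xi_J\le0\}$. If $z\in\R^n$ satisfies $z_I\ge0$ and $z_J\le0$, then
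\[
\dist^2(z,\Gamma)\le\kappa(X)\,|H^\perp z|^2 .
\]
\end{lemma}

\begin{proof}
Faces of a polytope are exposed, so there are $u,u'\in V\cap\R^n_+$ that vanish exactly on $I$ and on $J$, respectively. Take a grid with $2N$ cells. Let $b\in\cC\cap\cV$ be the step function with $b_1=0$ and with $b_{j+1}-b_j$ equal to $Mu$ for odd $j$ and to $Mu'$ for even $j$. Put $q_j=b_j+(-1)^jz$. The increments of $q$ are $Mu+2z$ and $Mu'-2z$, so $q\in\cC$ for large $M$. Also $R_S=|H^\perp z|^2$.

Write the projection of $q$ onto $\cC\cap\cV$ as $b+f$, where $f$ is a step function with values $f_j\in V$. Since $b$ is a competitor, $\tilde R_S\le|z|^2$. So $\|f\|\le2|z|$, and $|f_j|\le2|z|\sqrt{2N}$ for each $j$. Let $\xi^N=(2N)^{-1}\sum_j(-1)^jf_j\in V$. By Jensen's inequality,
\[
|z-\xi^N|^2\le\frac1{2N}\sum_j|z-(-1)^jf_j|^2=\tilde R_S\le\kappa(X)|H^\perp z|^2 .
\]
Because $b+f$ is nondecreasing, $f_{j+1}-f_j$ is nonnegative on $I$ for odd $j$ and on $J$ for even $j$. Pairing terms in two ways gives
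\[
2N\xi^N=\sum_{j\text{ odd}}(f_{j+1}-f_j)=f_{2N}-f_1-\sum_{j\text{ even},\ j<2N}(f_{j+1}-f_j).
\]
Hence $\xi^N_I\ge0$ and $\xi^N_J\le O(N^{-1/2})$. The bounded sequence $\xi^N$ thus has a limit point in $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
Only the lower bounds remain. Let $I,J,\Gamma$ be as in Lemma~\ref{low}. Suppose that a unit vector $d$ and a number $\mu\in(0,1]$ satisfy
\begin{equation}\label{cert}
d\text{ is supported on }I\cup J,\qquad Hd=\mu d\text{ on }I\cup J,\qquad d\tr\xi\ge0\text{ for all }\xi\in\Gamma .
\end{equation}
We claim that $\kappa(X)\ge1/\mu$. This is trivial if $\mu=1$. Otherwise let $z=\mu d-Hd$, which vanishes on $I\cup J$. For $\xi\in\Gamma$ we have $z\tr\xi=(\mu-1)d\tr\xi\le0$, so $\dist(z,\Gamma)=|z|$. Since $d\tr Hd=\mu$, we find $|z|^2=\mu(1-\mu)$ and $|H^\perp z|^2=\mu^2(1-\mu)$. Lemma~\ref{low} gives the claim.

For any design, take $I=J=I(F)$ for a face that attains $\lambda_\partial$, and let $d$ be the corresponding eigenvector padded with zeros. Every $\xi\in\Gamma$ vanishes on $I$, so \eqref{cert} holds with $\mu=\lambda_\partial$.

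For a simplicial design, let $d$ be a unit minimizer in \eqref{phi}, with $I=\{i:d_i>0\}$ and $J=\{i:d_i<0\}$. Any subset of the vertices of a proper face spans a face, so $I$ and $J$ have the form required in Lemma~\ref{low}. Small perturbations of $d$ by vectors in $U$ supported on $I\cup J$ remain in $\Sigma-\Sigma$. By stationarity, $Hd-\varphi d\in U$ is orthogonal to all such vectors, so it vanishes on $I\cup J$. The signs of $d$ give $d\tr\xi\ge0$ on $\Gamma$. Thus \eqref{cert} holds with $\mu=\varphi$.

In both cases $z\in U$, so the functions $q$ used in Lemma~\ref{low} agree on replicates.
\end{proof}

\subsection{Sharpness}
\begin{proof}[Proof of Proposition~\ref{sharp}]
(a) Let the $j$th vertex of $\cP$ have multiplicity $m_j$. Define $n\times k$ matrices $Z$ and $B$ as follows. The $j$th column of $Z$ is the indicator of that vertex, and the $j$th column of $B$ lists the $j$th barycentric coordinates of $x_1,\dots,x_n$; both are divided by $\sqrt{m_j}$. Then $Z\tr Z=Z\tr B=\mathrm{Id}$, the columns of $B$ span $V$, and $B$ is entrywise nonnegative. Hence $Z\tr HZ=(B\tr B)^{-1}$.

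The vectors in \eqref{phi} are $d=Zg$, where $g\ne0$ is neither strictly positive nor strictly negative. If a minimizer $g$ has a zero entry, then $d$ is supported on a facet, and $\varphi\ge\lambda$. Otherwise $g$ has entries of both signs and no zeros. It is then a local, and so a global, minimizer of the Rayleigh quotient of $(B\tr B)^{-1}$. That is, $g$ is a leading eigenvector of the nonnegative matrix $B\tr B$. Taking absolute values cannot decrease the Rayleigh quotient of $B\tr B$, so $g_++g_-$ is a leading eigenvector, and hence so is $g_+$. Since $g_+$ has a zero entry, again $\varphi\ge\lambda$.

For (b) and (c), identify $V$ with the affine functions $f$ on the plane, so that $|f|^2=\sum_if(x_i)^2$. We use the following test. Suppose that every affine function $g$ on a face $F$ has an affine extension $f$ with $|f|^2\le c\,N_F^2$, where $N_F^2=\sum_{i\in I(F)}g(x_i)^2$. Then every nonzero eigenvalue $\mu$ of the submatrix of $H$ on $I(F)$ is at least $1/c$. Indeed, a unit eigenvector $d$ is the restriction of an affine function, and its extension satisfies $1=d\tr f=(Hd)\tr f\le\sqrt{\mu c}$. By \eqref{lam}, a bound for an edge with only two distinct design points also applies to its endpoints.

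(b) Fix $\rho\in(0,1)$ and let the integer $L$ tend to infinity. Use the points
\[
A=(0,0),\quad B=(1,0),\quad C=(1-\rho,1+\rho),\quad D=(0,1),\quad E=(2/3,2/3),
\]
with multiplicities $L^2,L,1,L,9L^2$. The hull is the quadrilateral $ABCD$ and $E$ is interior, so the design is simplicial. Every affine $f$ satisfies
\begin{align}
|f|^2&=L^2(f_A^2+9f_E^2)+L(f_B^2+f_D^2)+f_C^2,\nonumber\\
f_C+\rho(f_B-f_D)&=(3f_E-f_A)/2,\label{r1}\\
f_C+2\rho f_B&=\{(1+\rho)3f_E-(1-\rho)f_A\}/2,\label{r2}\\
f_C-2\rho f_D&=\{(1-\rho)3f_E-(1+\rho)f_A\}/2.\label{r3}
\end{align}
Let $d\in U$ have total mass $1$ at $C$, $\rho$ at $B$ and $-\rho$ at $D$, and be zero elsewhere. Then $d\in\Sigma-\Sigma$ and $|d|\ge1$. By \eqref{r1}, $d\tr f\le|f|/(\sqrt2L)$ for all $f\in V$, so $|Hd|^2\le1/(2L^2)$. Hence $\kappa(X)=1/\varphi\ge2L^2$.

We now bound $\lambda$ from below. On the edge $BC$, put $s=g_C+2\rho g_B$, so that $s^2\le(1+4/L)N_F^2$. Choose the extension with $f_A=-(1-\rho)s/(1+\rho^2)$. By \eqref{r2}, $3f_E=(1+\rho)s/(1+\rho^2)$, so $f_A^2+9f_E^2=2s^2/(1+\rho^2)$. Also $f_D=O(N_F)$. Thus
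\[
|f|^2\le\{2L^2/(1+\rho^2)+O(L)\}N_F^2 .
\]
The same bound holds on $CD$, by \eqref{r3}. On $AB$ and $AD$, the extension with $f_E=0$ has $|f|^2=O(N_F^2)$. The test gives $1/\lambda\le2L^2/(1+\rho^2)+O(L)$, and so $\liminf_L\kappa(X)\lambda\ge1+\rho^2$. Let $\rho\uparrow1$, and recall that $\kappa(X)\lambda\le2$.

(c) Use the points
\[
A=(-2,0),\quad B=(-1,0),\quad C=(1,0),\quad D=(0,2),\quad E=(0,1),
\]
with multiplicities $L,L,1,L^2,L^2$. The hull is the triangle $ACD$, and $B$ lies on the edge $AC$. On $AC$, extend $g$ so that it does not depend on the second coordinate. Then $f_D=f_E=2g_B-g_A$, and $|f|^2\le(1+10L)N_F^2$. On $AD$ and $CD$, the extension with $f_E=0$ has $|f|^2=O(L)N_F^2$. Hence $1/\lambda_\partial=O(L)$.

Apply Lemma~\ref{low} with $I=I(AC)$, $J=\emptyset$, and $z$ equal to $1,0,0,-1,-1$ at $A,\dots,E$. The affine function $(t_1,t_2)\mapsto-1-t_1$ agrees with $z$ except at $C$, where it equals $-2$. So $|H^\perp z|^2\le4$. Every $\xi\in\Gamma$ has $2\xi_E-\xi_D=(\xi_B+\xi_C)/2\ge0$, whereas $2z_E-z_D=-1$. By the Cauchy--Schwarz inequality, $|z-\xi|^2\ge L^2/5$. Thus $\kappa(X)\ge L^2/20$, and $\kappa(X)\lambda_\partial\to\infty$.
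\end{proof}

\subsection{Remaining Results}
\begin{proof}[Proof of Corollary~\ref{ls}]
The function $v=H\hat f+X\tilde\gamma z$ lies in $\cC\cap\cV$. For $g\in\cC\cap\cV$, we have $\langle q-v,g\rangle=(\hat s-X\tilde\gamma)\tr\int zg$. Two nondecreasing functions have nonnegative covariance, so $\int zg\in V\cap\R^n_+$. Since $X\tilde\gamma$ is the projection of $\hat s$ onto that cone, $\langle q-v,g\rangle\le0$, with equality for $g=v$. So $v$ is the projection of $q$. The last claim follows from $Hq=H\hat f+(H\hat s)z$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{designs}]
(a) With $k$ distinct rows, $H$ averages replicates, so $H\cC\subseteq\cC$ and $\kappa(X)=1$. Conversely, if $\kappa(X)=1$, then \eqref{pyth} gives $H\cC\subseteq\cC$, so $H$ is entrywise nonnegative. For $u\in V$ we then have $Hu_+\ge(Hu)_+=u_+$. Both sides have the same sum, so $u_+\in V$. A subspace that contains $\one$ and is closed under positive parts is spanned by the indicators of a partition, here with $k$ blocks.

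(b) The proper faces are the two endpoints, with nonzero eigenvalues $m_\pm h_\pm$. Apply Proposition~\ref{sharp}(a). For equally spaced values, $h_\pm=(4n-2)/\{n(n+1)\}$.

(c) With $\pm1$ coding, $H=XX\tr/n$. The submatrix for an edge of the cube has eigenvalue $2/n$, so $\kappa(X)\ge n/2$. For the upper bound, take the standard triangulation of the cube into $m!$ simplices, and restrict it to the boundary. Up to a permutation of coordinates, each simplex has vertices indexed by $j=0,\dots,m$, where the first $j$ coordinates are $1$ and the others are $-1$. Let $d$ have entries $d_0,\dots,d_m$ on these vertices and zeros elsewhere, and write $X\tr d=(s_0,\dots,s_m)\tr$. Then $2d_j=s_j-s_{j+1}$ for $j<m$, and $2d_m=s_m+s_0$. So $|d|^2\le|s|^2=n\,d\tr Hd$. Thus $\lambda_\cT\ge1/n$, and \eqref{chain} gives $\kappa(X)\le2n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{uq}]
Almost surely $Q(\theta)\in\cC$, so the results above apply with $Q(\theta)$ in place of $q$. The first inequality holds because $X\tilde\delta_S(\theta)$ is the projection of $X\hat\delta_S(\theta)$ onto a convex set that contains $X\delta^*$. The second follows from \eqref{pyth} and the definition of $\kappa(X)$.
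\end{proof}

\begin{proof}[Proof of Corollary~\ref{rate}]
The function $\psi(g)=\frac12\|\iso g\|^2=\frac12\dist^2(g,\cC^\circ)$ is convex, with the 1-Lipschitz gradient $\iso$. So $\Psi(w)=\psi(q+w)$, as a function on $\cV^\perp$, has the 1-Lipschitz gradient $H^\perp\iso(q+w)$. This gradient vanishes at the shift $w^*$ of Theorem~\ref{action}, which therefore minimizes $\Psi$. For such a function, Theorem 4.4 of Beck and Teboulle (2009) states that the iterates \eqref{iter} satisfy $\Psi(w_j)-\Psi(w^*)\le2\|w^*\|^2/(j+1)^2$. Let $v=\iso(q+w^*)=X\tilde\delta_S$. Convexity and the Lipschitz gradient of $\psi$ give
\[
\tfrac12\|\iso(q+w_j)-v\|^2\le\Psi(w_j)-\Psi(w^*)-\langle v,w_j-w^*\rangle ,
\]
and the inner product is zero. Now use $Hv=v$ and $\|w^*\|^2\le\tilde R_S/\varphi_\cT$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{vary}]
Let $q$ be constant in $\tau$ and equal to some $a\in V$ that is not a multiple of $\one$. Let $\bar a$ be the mean of its coordinates. The unrestricted minimum is $|a-\bar a\one|^2/\ell$. A valid fit equals $c\one$ at the middle grid point, for some $c$. If $a_i\ge c$, its $i$th coordinate is at most $c$ at the lowest $(\ell+1)/2$ grid points. If $a_i<c$, it is at least $c$ at the highest $(\ell+1)/2$. Its loss is therefore at least $(\ell+1)|a-c\one|^2/(2\ell)\ge(\ell+1)|a-\bar a\one|^2/(2\ell)$.
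\end{proof}

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}
Bauschke, H. H. and Borwein, J. M. (1996). On projection algorithms for solving convex feasibility problems. \emph{SIAM Review} 38, 367--426.

Beck, A. and Teboulle, M. (2009). A fast iterative shrinkage-thresholding algorithm for linear inverse problems. \emph{SIAM Journal on Imaging Sciences} 2, 183--202.

Beck, A. and Teboulle, M. (2014). A fast dual proximal gradient algorithm for convex minimization and applications. \emph{Operations Research Letters} 42, 1--6.

Bondell, H. D., Reich, B. J. and Wang, H. (2010). Noncrossing quantile regression curve estimation. \emph{Biometrika} 97, 825--838.

Chernozhukov, V., Fern\'andez-Val, I. and Galichon, A. (2010). Quantile and probability curves without crossing. \emph{Econometrica} 78, 1093--1125.

Deutsch, F., Li, W. and Ward, J. D. (1997). A dual approach to constrained interpolation from a convex subset of Hilbert space. \emph{Journal of Approximation Theory} 90, 385--414.

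Dykstra, R. L. (1983). An algorithm for restricted least squares regression. \emph{Journal of the American Statistical Association} 78, 837--842.

Feldman, J. and Kowal, D. R. (2023). Bayesian quantile regression with subset selection: a decision analysis perspective. arXiv:2311.02043.

Furnival, G. M. and Wilson, R. W. (1974). Regressions by leaps and bounds. \emph{Technometrics} 16, 499--511.

Hoffman, A. J. (1952). On approximate solutions of systems of linear inequalities. \emph{Journal of Research of the National Bureau of Standards} 49, 263--265.

Irpino, A. and Verde, R. (2012). Linear regression for numeric symbolic variables: an ordinary least squares approach based on Wasserstein distance. arXiv:1202.1436.

Koenker, R. and Bassett, G. (1978). Regression quantiles. \emph{Econometrica} 46, 33--50.

Minty, G. J. (1970). On the extension of Lipschitz, Lipschitz--H\"older continuous, and monotone functions. \emph{Bulletin of the American Mathematical Society} 76, 334--339.

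Pe\~na, J. and Rodr\'iguez, D. (2019). Polytope conditioning and linear convergence of the Frank--Wolfe algorithm. \emph{Mathematics of Operations Research} 44, 1--18.

Pe\~na, J., Vera, J. C. and Zuluaga, L. F. (2021). New characterizations of Hoffman constants for systems of linear constraints. \emph{Mathematical Programming} 187, 79--109.

Petersen, A., Liu, X. and Divani, A. A. (2021). Wasserstein $F$-tests and confidence bands for the Fr\'echet regression of density response curves. \emph{Annals of Statistics} 49, 590--611.

Petersen, A. and M\"uller, H.-G. (2019). Fr\'echet regression for random objects with Euclidean predictors. \emph{Annals of Statistics} 47, 691--719.

Sasabuchi, S., Inutsuka, M. and Kulatunga, D. D. S. (1983). A multivariate version of isotonic regression. \emph{Biometrika} 70, 465--472.

Van Dijcke, D. and W\"uthrich, K. (2026). IV regression with distribution-valued outcomes. arXiv:2605.28749.

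Walkup, D. W. and Wets, R. J.-B. (1969). Lifting projections of convex polyhedra. \emph{Pacific Journal of Mathematics} 28, 465--475.

Wirth, E., Pe\~na, J. and Pokutta, S. (2024). Fast convergence of Frank--Wolfe algorithms on polytopes. arXiv:2406.18789.

Yang, Y. and Tokdar, S. T. (2017). Joint estimation of quantile planes over arbitrary predictor spaces. \emph{Journal of the American Statistical Association} 112, 1107--1120.
\par}
\end{document}
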